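# Interference of many electrons entering a superconductor: a convergent series for the subgap current

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-electron formula for the subgap current of a normal-superconductor (NS) tunnel junction is the first term of an expansion in the barrier conductance. Within the quasiclassical theory we prove that this expansion converges for every layout of a diffusive metal, and every flux, voltage and temperature, when a classical resistance ratio is below 0.6627…. The constant is optimal. A universal rearrangement of the same terms converges at every barrier conductance, with an explicit error bound. We also obtain the four-electron term for an arbitrary layout and characterize the exact threshold of convergence of each network.

Below the gap, charge crosses an NS tunnel barrier in pairs. Hekking and Nazarov [1] expressed the resulting current through the Cooperon of the normal metal. Their formula covers any layout, flux and distribution of superconducting phases, and the predicted flux modulation has been observed [2]. It is of second order in the barrier conductance $G_T$ and carries no error estimate. Its extension to noise [3] is of the same order.

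Stronger coupling is described by the nonlinear Keldysh-Usadel equations [4], or equivalently by circuit theory [5,6]. These have been solved analytically in special cases, such as wires and rings at zero energy [4,5,7,8]. A general layout at finite energy is treated numerically [6]. To our knowledge, it has not been established when the Cooperon expansion converges for such a layout, or whether it determines the current at strong coupling.

Here we answer both questions. Let $I_{2n}$ be the term of order $G_T^{2n}$, so that $I_2$ is the current of Ref. [1]. Let $\kappa$ be the normal-state parameter of Eq. (4) below; for one junction at the end of a wire, it is $G_T$ times the wire resistance. We show that $\sum_n I_{2n}$ converges to the current whenever

$$\kappa<\kappa_L\equiv\max_{u>0}\frac{u}{\cosh u}=0.6627\ldots,$$

and that no larger constant works. For **every** $\kappa$ we show that

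$$I=\sum_{n\ge1}J_n w^{2n},\qquad w=\tanh\Big(\frac{\pi}{2}\sinh\kappa\Big),\qquad |J_n|\le \frac{22\,G_T|V|}{\kappa},\tag{1}$$

where $J_n$ is an explicit linear combination of $I_2,\dots,I_{2n}$.

We take $k_BT,|eV|\ll\Delta$ and neglect interactions and inelastic scattering in the metal. The superconductors are grounded. The normal reservoirs have a common voltage $V$ and temperature $T$ and form one node, labelled 0. As in Ref. [6], the metal is a finite connected network attached to this node, with node volumes $\mathcal V_i$ and link conductances $c_{ij}=c_{ji}\ge0$. Node $i$ has tunnel conductance $g_i\ge0$ to a superconductor of phase $\phi_i$, and $G_T=\sum_i g_i$. We multiply all $g_i$ by a parameter $\lambda$, whose physical value is 1.

At energy $E$, the Green's function $Q_i$ is block upper triangular, with retarded and advanced blocks $Q_i^{R,A}$ and Keldysh block $K_i$. It obeys [6]

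$$Q_i^2=1,\qquad [Q_i,M_i]=0,\qquad M_i=\sum_jc_{ij}Q_j+\lambda g_iS_i-i\epsilon_i\tau_3 .\tag{2}$$

The Pauli matrices $\tau_k$ act in Nambu space, $S_i=\tau_1\cos\phi_i-\tau_2\sin\phi_i$, and $\epsilon_i=2e^2\nu\mathcal V_iE/\hbar$, with $\nu$ the density of states. The magnetic field enters through $\alpha_{ij}=-\alpha_{ji}$, the Aharonov-Bohm phase of a pair on a link. In an expression written at node $i$, a matrix with index $j$ is always understood to be conjugated by $e^{i\alpha_{ij}\tau_3/2}$.

The equations are linear in $K$. The part of the reservoir distribution that is odd in $E$ gives $K_i\propto Q_i^R-Q_i^A$ and draws no charge from the reservoir. We may therefore set $Q_0^R=-Q_0^A=\tau_3$ and $K_0=2t$, with any $t>0$. Then

$$I=\frac1{2e}\int dE\,[n_F(E-eV)-n_F(E+eV)]\,G(E),\qquad G=\frac{\lambda}{8t}\sum_ig_i\,\mathrm{Tr}\,\tau_3[S_i,K_i].\tag{3}$$

The weight of $G$ has one sign and total mass $V$, so a uniform bound on $G$ also bounds $I/V$. Conjugation by $\tau_3$ shows that $G$ is even in $\lambda$.

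Define $(Lf)_i=\sum_jc_{ij}(f_i-e^{i\alpha_{ij}}f_j)$ with $f_0=0$, and let $L_0$ be this operator at zero field. The Cooperon, the classical resistance matrix and the coupling parameter are

$$P=(L-i\epsilon)^{-1},\qquad R=L_0^{-1},\qquad \kappa=\max_i\sum_jR_{ij}g_j .\tag{4}$$

Expanding both inverses in their off-diagonal elements gives $|P_{ij}|\le R_{ij}$. The eigenvalues of the matrix $R_{ij}g_j$ are at most its largest row sum. Hence, for real $\psi$ with $\psi_0=0$,

$$\sum_ig_i\psi_i^2\le\kappa\sum_{\rm links}c_{ij}(\psi_i-\psi_j)^2 .\tag{5}$$

A continuous diffusive metal means, as usual [6], the limit of ever finer networks. In this limit $G_T$, $\kappa$ and $G$ (at real $\lambda$) converge, and the largest drop $\eta$ of the potential $p=Rg/\kappa$ across one link tends to zero. Equation (1) and the constant $\kappa_L$ refer to this limit. Our bounds do not involve the number of nodes.

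We first generate the series. Let $\sigma_3=\pm1$ on the retarded and advanced blocks, and put $\Lambda=\sigma_3\tau_3$. Call a matrix even or odd if it commutes or anticommutes with $\Lambda$. We use the Riccati parametrization [9]

$$X_i\equiv\Lambda Q_i=(1+W_i)(1-W_i)^{-1}.$$

The condition $Q_i^2=1$ says that $W_i$ is odd. Then $Q_i=(1-W_i)\Lambda(1-W_i)^{-1}$, and $[Q_i,M_i]=0$ becomes

$$(1-W_i)\,\Lambda M_i\,(1-W_i)\ \text{ is even}.\tag{6}$$

Put $D_{ij}=W_j-W_i$ and $\Gamma_i=\Lambda S_i$. The matrix $\Gamma_i$ is odd, anti-Hermitian and unitary. Inserting $1-W_i=1-W_j+D_{ij}$ in the link terms of (6) gives

$$\mathcal LW_i\equiv\sum_jc_{ij}(W_i-W_j)-\frac{i\epsilon_i}{2}\{\sigma_3,W_i\}=\frac{\lambda g_i}{2}(\Gamma_i+W_i\Gamma_iW_i)+\sum_jc_{ij}D_{ij}\frac{W_j}{1-W_j^2}D_{ij}.\tag{7}$$

The Keldysh block of $W$ is $Y=\mathrm{diag}(Y_e,Y_h)$, with $Y_0=t\tau_3$, and

$$G=-\frac{\lambda}{2t}\sum_ig_i\,\mathrm{Tr}\big[S_i(1-W_i^R)^{-1}Y_i(1-W_i^A)^{-1}\big].\tag{8}$$

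At $\lambda=0$ we have $W_i=W_0$. Each further order follows from lower ones by inverting $\mathcal L$, which requires only $P$, its transpose and conjugates, and $R$. This defines the coefficients in $G=\sum_nG_{2n}\lambda^{2n}$, and through (3) the currents $I_{2n}$.

To evaluate the first two, set $t=1$ and write $W^R_{12}=\gamma$, $W^R_{21}=-\tilde\gamma$. For real $\lambda$, $W^A=W^{R\dagger}$. To first order, $\gamma=\lambda f/2$ and $\tilde\gamma=\lambda\tilde f/2$, where $f=Pge^{i\phi}$ and $\tilde f=P^{\mathsf T}ge^{-i\phi}$. With $q_i=g_i\mathrm{Re}(e^{-i\phi_i}f_i)$ and $\tilde q_i=g_i\mathrm{Re}(e^{i\phi_i}\tilde f_i)$,

$$G_2=\sum_iq_i=\mathrm{Re}\sum_{ij}g_ig_je^{i(\phi_j-\phi_i)}P_{ij}=\sum_{\rm links}c_{ij}|f_i-f_j|^2 .\tag{9}$$

The same value is obtained with $\tilde q$ and $\tilde f$. By our convention, $f_j$ and $\tilde f_j$ carry the factors $e^{\pm i\alpha_{ij}}$ in link terms. Equation (9) is the formula of Ref. [1], in the normalization of Refs. [4,5].

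The next orders of (7) read

$$\big[(L-i\epsilon)\gamma^{(3)}\big]_i=-\tfrac18\Big[g_ie^{-i\phi_i}f_i^2+\sum_jc_{ij}\tilde f_j(f_i-f_j)^2\Big],$$

$$\big[L_0Y_e^{(2)}\big]_i=-\tfrac12q_i-\tfrac14\sum_jc_{ij}|f_i-f_j|^2 .$$

The last sum equals $2q_i-(L_0|f|^2)_i$. Thus $Y_e^{(2)}=-Rq+|f|^2/4$, and likewise $Y_h^{(2)}=R\tilde q-|\tilde f|^2/4$. In (8) these contribute $-q^{\mathsf T}R\tilde q+\frac18\sum(\tilde q|f|^2+q|\tilde f|^2)$. The terms containing both $W^R$ and $W^A$ cancel the second piece. The remaining terms give $\mathrm{Re}\sum ge^{-i\phi}(\gamma^{(3)}-f^2\tilde f/8)$ and its counterpart for $\tilde\gamma$. The four-electron conductance is therefore

$$\begin{aligned}G_4={}&-q^{\mathsf T}R\tilde q-\tfrac14\mathrm{Re}\sum_ig_if_i\tilde f_i\big(e^{-i\phi_i}f_i+e^{i\phi_i}\tilde f_i\big)\\&-\tfrac14\mathrm{Re}\sum_{\rm links}c_{ij}\big[\tilde f_i\tilde f_j(f_i-f_j)^2+f_if_j(\tilde f_i-\tilde f_j)^2\big].\end{aligned}\tag{10}$$

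We have $|f_i|,|\tilde f_i|\le\kappa$, and (5) bounds $\sum g|f|^2$ and $\sum g|\tilde f|^2$ by $\kappa G_2$. The three terms are thus at most $\kappa^2G_2$, $\kappa^2G_2/2$ and $\kappa^2G_2/2$ in modulus, so $|I_4|\le2\kappa^2|I_2|$.

To control all orders we make $\lambda=\lambda'+i\lambda''$ complex and study the iteration $Q_i\mapsto\mathrm{sign}\,M_i$, proposed as a numerical method in Ref. [6]. Here sign takes the sign of the real part of each eigenvalue. We use the Earle-Hamilton theorem [10]: a holomorphic map of a bounded domain in $\mathbb C^N$ into a compact subset of that domain has exactly one fixed point, and all its orbits converge to it. The idea of applying this theorem to a matrix self-consistency equation is due to Helton, Rashidi Far and Speicher [11]. What has to be found here is an invariant domain that allows complex coupling and survives the continuum limit.

Write $\mathrm{Re}\,Z=(Z+Z^\dagger)/2$. If $\mathrm{Re}\,Z>0$, then $Z+is\Lambda$ is invertible for all real $s$, and its inverse has positive real part. Hence the principal-value integral

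$$\mathcal F(Z)\equiv\Lambda\,\mathrm{sign}(\Lambda Z)=\frac1\pi\int_{-\infty}^{\infty}ds\,\Lambda(Z+is\Lambda)^{-1}\Lambda$$

is holomorphic in $Z$ and has positive real part. The iteration is $X_i\mapsto\mathcal F(\Lambda M_i)$. Using the operator norm, define the nested balls

$$B(u)=\{X:\|X-\cosh u\|\le\sinh u\}=\{X:\|(X-1)(X+1)^{-1}\|\le\tanh(u/2)\}.$$

Both conditions are equivalent to $X^\dagger X+1\le(X+X^\dagger)\cosh u$. The reservoir matrix $X_0$ lies in $B(\delta)$ if $t=\tanh(\delta/2)$.

*Suppose that $u_0=\delta>0$ and that numbers $u_i>0$ satisfy, at every node $i\neq0$,*

$$\sum_jc_{ij}\sinh(u_i-u_j)>g_i\sqrt{\lambda'^2+\lambda''^2\cosh^2u_i}.\tag{11}$$

*Then, for all $E$, $\alpha_{ij}$ and $\phi_i$, the iteration converges to a solution of (2) with $X_i\in B(u_i)$, and this solution is holomorphic in $\lambda$.*

For the proof, fix $i$ and take any $X_j\in B(u_j)$. Put $a=\sum_jc_{ij}\cosh u_j$ and $b=\sum_jc_{ij}\sinh u_j$. Unitary conjugation preserves the balls, so

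$$Z\equiv\Lambda M_i=a+Z'+\lambda g_i\Gamma_i-i\epsilon_i\sigma_3,\qquad\|Z'\|\le b .$$

The function

$$h(d)=a\tanh d-b-g_i\sqrt{\lambda'^2/\cosh^2d+\lambda''^2}$$

increases strictly for $d\ge0$, and (11) says that $h(u_i)>0$. Therefore $\mathrm{Re}\,Z\ge a-b-g_i|\lambda''|=h(\infty)>0$, and $\mathcal F(Z)$ is defined.

Let $W$ be the Riccati matrix of $\mathcal F(Z)$ and write $r=\|W\|=\tanh(d/2)$. Since $W$ is odd, there are unit vectors $v,v'$ in opposite eigenspaces of $\Lambda$ with $Wv=rv'$ and $W^\dagger v'=rv$. The matrix element of (6) between them gives

$$(v'-rv)^\dagger Z\,(v-rv')=0 .$$

Take the real part. The term $a$ contributes $-2ra$, and $Z'$ contributes at most $(1+r^2)b$. The energy term contributes nothing, because $\sigma_3$ is even and Hermitian. With $\xi=v'^\dagger\Gamma_iv$, the barrier contributes $g_i\mathrm{Re}[\lambda(\xi-r^2\bar\xi)]\le g_i|\lambda-r^2\bar\lambda|$. Hence

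$$2ra\le(1+r^2)b+g_i\sqrt{\lambda'^2(1-r^2)^2+\lambda''^2(1+r^2)^2}.$$

Division by $1+r^2$ gives $h(d)\le0$. So $\mathcal F(Z)\in B(d_i^*)$, where $d_i^*<u_i$ is the zero of $h$.

The Earle-Hamilton theorem now applies to the product of the open balls. The iterates that start from $X_i=1$ are bounded and holomorphic in $\lambda$, and so is their limit. They are block triangular and do not depend on the $u_i$. A change of $t$ only rescales their Keldysh blocks, since it amounts to conjugation by a matrix that is scalar on each block. All admissible choices therefore define the same function $G(\lambda)$. This completes the proof.

For real $\lambda$ this is the only causal solution, meaning the only one with $\mathrm{Re}\,X_i^{R,A}>0$. Indeed, any causal solution has $\mathrm{Re}\,X_i>0$ and $\mathrm{Re}\,\Lambda M_i>0$ for small $t$. On a common eigenvector $v$ of $Q_i$ and $M_i$, the real parts of both eigenvalues then have the sign of $v^\dagger\Lambda v$, so $Q_i=\mathrm{sign}\,M_i$. Also, (11) is solved by minimizing $\sum_{\rm links}c_{ij}\cosh(u_i-u_j)-\sum_i(|\lambda|g_i+1)u_i$. Adding a large constant to all $u_j$, including $u_0$, makes the balls contain any two given causal solutions, which must then coincide.

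Condition (11) contains neither energy, flux nor phases, and we can solve it for all layouts at once. Put $z=\lambda\kappa=x+iy$ and

$$m(u)=\sqrt{x^2+y^2\cosh^2u},\qquad\mathcal U=\{z:\ m(u)<u\ \text{for some }u>0\}.$$

Given such $z$ and $u$, choose $0<\delta<u-m(u)$. Then choose $0<\beta\le1/2$ so small that $(1-e^{-\beta(u-\delta)})/\beta>m(u)$. Define $u_i\in[\delta,u]$ by

$$e^{\beta(u_i-\delta)}=1+\big(e^{\beta(u-\delta)}-1\big)p_i .$$

For small $\eta$, neighbouring $u_i$ differ by at most $2\beta$. For $s\le2\beta$ one has $\sinh s\le(e^{\beta s}-1)/\beta$. For negative $s$ the two sides are separated by $s$, and for positive $s$ we use $\sinh s\le s+s^3/4\le s+\beta s^2/2$. Taking $s=u_j-u_i$ gives

$$\sum_jc_{ij}\sinh(u_i-u_j)\ge\frac{e^{\beta(u-\delta)}-1}{\beta e^{\beta(u_i-\delta)}}\,(L_0p)_i\ge\frac{1-e^{-\beta(u-\delta)}}{\beta}\,\frac{g_i}{\kappa}.\tag{12}$$

This yields (11). To make the inequality strict where $g_i=0$, compute $p$ after adding a small constant to every $g_i$.

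Since $\tau_3K_i$ is an off-diagonal block of $X_i-\cosh u_i$, we have $\|K_i\|\le\sinh u$. Equation (3) then gives $|G|\le|\lambda|G_T\sinh u/(2t)$. This bound is locally uniform in $z$, so by Vitali's theorem $G$ and its Taylor coefficients converge in the continuum limit throughout $\mathcal U$. Letting $\delta\to u-m(u)$, we arrive at the main result.

*For every layout, flux, set of phases, voltage and temperature, the current is holomorphic in $z\in\mathcal U$. Whenever $m(u)<u$,*

$$|I(z)|\le\frac{G_T|V|}{\kappa}\;\frac{|z|\sinh u}{2\tanh\frac12[u-m(u)]}.\tag{13}$$

Because $m(u)\le|z|\cosh u$, the domain $\mathcal U$ contains the disc $|z|<\kappa_L$. The tunnel series therefore converges for $\kappa<\kappa_L$. For $|z|=1/2$ and $u=1$ the last factor in (13) is below 2.6, and Cauchy's estimate gives

$$\Big|I-\sum_{n=1}^NI_{2n}\Big|\le2.6\,\frac{G_T|V|}{\kappa}\,\frac{(2\kappa)^{2N+2}}{1-4\kappa^2},\qquad\kappa<\tfrac12 .\tag{14}$$

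With $\beta=1$, the inequality behind (12) holds for all $s$, and no fine mesh is needed. Networks with arbitrary additional tunnel barriers inside the normal metal thus have a convergent series for $\kappa<\max_u(1-e^{-u})/\cosh u=\sqrt2-1$.

The domain $\mathcal U$ also contains the whole real axis, so we can resum by conformal mapping, a standard device [12]. We borrow the tanh-sinh substitution from numerical quadrature [13]:

$$z(w)=\mathrm{arsinh}\,\zeta,\qquad\zeta=\frac2\pi\,\mathrm{artanh}\,w .$$

For $|w|<1$ we have $|\sin y|\cosh x=|\mathrm{Im}\,\zeta|<1/2$, and hence $|y|\cosh x<\pi/6$. Choose $u=\sqrt{1+x^2}$. Concavity of $\ln\cosh\sqrt s$ gives $\cosh u\le\cosh1\cosh x$, so $y^2\cosh^2u<2/3$. It follows that $u-m(u)>1/(6u)$, and $z(w)\in\mathcal U$. The expansion

$$I(z(w))=\sum_{n\ge1}J_nw^{2n}$$

therefore converges in the whole unit disc. Its coefficients follow by re-expanding $\sum_kI_{2k}[z(w)/\kappa]^{2k}$. For example,

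$$J_1=\frac{4I_2}{\pi^2\kappa^2},\qquad J_2=\frac{16I_4}{\pi^4\kappa^4}+\Big(\frac23-\frac4{3\pi^2}\Big)J_1 .$$

Since $|z|<u$ and $|\sinh x|\le|\zeta|$, the last factor in (13) is at most $7u^2\sinh u\le11(1+|\zeta|^2)^{3/2}$. This majorant has only logarithmic singularities, so in Cauchy's estimate we may average it over $|w|=1$. There $\zeta=s\pm i/2$, and $s$ has density $1/\cosh\pi s$, with second and fourth moments $1/4$ and $5/16$. The mean of $(1+|\zeta|^2)^2$ is $5/2$, so that of $(1+|\zeta|^2)^{3/2}$ is at most $(5/2)^{3/4}<2$. This proves Eq. (1). The error after $N$ terms is at most $22G_T|V|w^{2N+2}/[\kappa(1-w^2)]$.

These errors are absolute, whereas $I_2$ can be very small at an interference minimum or a high voltage. The two-electron formula remains accurate there too: there are universal constants $\kappa_0>0$ and $C$ such that

$$|I-I_2|\le C\kappa^2|I_2|\qquad\text{for }\kappa\le\kappa_0 .\tag{15}$$

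To see this, fix a small $u$ and take $\beta=1$, $\delta=u/2$ and $|z|\le u/4$, so that $\|W_i\|\le u/2$. Write $W=W_0+W^{(1)}+\Xi$, where $\mathcal LW^{(1)}=\lambda g\Gamma/2$. Let $\mathcal E(W)=\sum_{\rm links}c_{ij}\mathrm{Tr}D_{ij}^\dagger D_{ij}$. Then $\mathcal E(W^{(1)})=|\lambda|^2G_2$ and $\mathrm{Re}\sum\mathrm{Tr}\,\Xi^\dagger\mathcal L\Xi=\mathcal E(\Xi)$. Since $W_0\Gamma W_0=0$, we have $\|W\Gamma W\|\le u\|W-W_0\|$. Equations (5) and (7) now give, with universal constants,

$$\mathcal E(\Xi)\le O(u^2)\big[\sqrt{\mathcal E(\Xi)\mathcal E(W)}+\mathcal E(W)\big].$$

For small enough $u$ this implies $\mathcal E(W)\le4|\lambda|^2G_2$.

The part of (8) linear in $W-W_0$ is $-\frac\lambda2\sum g\,\mathrm{Tr}\,\Gamma W$. It equals $\lambda^2G_2-\sum\mathrm{Tr}\,W^{(1)}\mathcal L\Xi$, because $\mathcal L$ is symmetric under the trace pairing. By (5) and (7), the last sum and the nonlinear part of (8) are both $O(|\lambda|^2G_2)$. Thus $G/\lambda^2-G_2$ is $O(G_2)$ in the disc $|z|\le u/4$. It has a double zero at the origin, and Schwarz's lemma gives (15).

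As a first example, take a wire of resistance $R_0$ ending in a junction, so that $\kappa=G_TR_0$. Its zero-energy conductance is known [4,5]:

$$G=\frac{G_T\sin\theta}{1+\kappa\sin\theta},\qquad\theta=\kappa\cos\theta .\tag{16}$$

The expansion $G=G_T(\kappa-\frac53\kappa^3+\dots)$ agrees with (10), whose three terms give $1+\frac12+\frac16$. For $\theta=iu$ we have $\kappa=iu/\cosh u$, and the denominator is $1-u\tanh u$. It vanishes exactly at the maximum of $u/\cosh u$. The series for the wire therefore diverges for $\kappa>\kappa_L$, and our constant is optimal. The relation for $\theta$ is Kepler's equation at mean anomaly $\pi/2$, and $\kappa_L$ is the Laplace limit of celestial mechanics.

The interferometers of Ref. [1] are covered once they are joined to a reservoir by a lead of resistance $R_0$. A symmetric loop of total resistance $R_L$, separated from the junction by a resistance $R_l$, has $\kappa=G_T(R_l+R_L/4+R_0)$. A fork with prongs $R_{1,2}$ and junctions $g_{1,2}$ has $\kappa=(g_1+g_2)R_0+\max(g_1R_1,g_2R_2)$. In both cases normal-state resistances alone control the error over the whole interference pattern.

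Finally we determine the exact threshold of an individual network. Let $\lambda_c$ be the supremum of those $\mu$ for which

$$\sum_jc_{ij}\sinh(u_i-u_j)>\mu g_i\cosh u_i,\qquad u_0=0,\tag{17}$$

has a positive solution. By (11), with $\delta$ small, the series converges for $|\lambda|<\lambda_c$ at every energy, flux and set of phases. *At zero energy, zero field and equal phases, its radius of convergence is exactly $\lambda_c$.* The proof follows the usual argument for the end of a branch of positive solutions [14].

In this case $Q_i^R=\tau_3\cos\theta_i+\tau_1\sin\theta_i$, taking $\phi_i=0$. Substituting $K_i\propto Q_i^R\tau_3$ in (2) gives the circuit rule of Ref. [5]: $G$ is the conductance of a network with links $c_{ij}\cos(\theta_i-\theta_j)$ and junctions $\lambda g_i\sin\theta_i$. For $\lambda=i\mu$ with $0<\mu<\lambda_c$, the iteration gives $\theta_i=iu_i$, where the $u_i\ge0$ satisfy (17) with equality. Let $H$ be the Jacobian of these equations and put $s_i=\mu g_i\sinh u_i$. The circuit rule becomes

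$$-G=\sum_is_i+s^{\mathsf T}H^{-1}s .\tag{18}$$

The matrix $H$ is symmetric, has nonpositive off-diagonal entries, and equals $L_0>0$ at $\mu=0$. If it first became singular at some $\mu<\lambda_c$, it would have a null vector $\psi$ with positive entries, by the Perron-Frobenius theorem. This contradicts $H\,du/d\mu=g\cosh u$. Hence $H>0$ on the whole interval.

If the radius exceeded $\lambda_c$, then $G$ would stay bounded as $\mu\to\lambda_c$. By (18) the $u_i$ would be bounded at the junctions, and by the maximum principle everywhere. A subsequence would then converge to a solution at $\lambda_c$. If $H$ is singular there, then $s^{\mathsf T}H^{-1}s\ge(\psi^{\mathsf T}s)^2/\psi^{\mathsf T}H\psi$ diverges, which is impossible. If it is not, the implicit function theorem solves the equations for some $\mu>\lambda_c$, with a small positive constant added on the right. This contradicts the definition of $\lambda_c$ and proves the claim.

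In conclusion, the Cooperon and the classical resistance matrix determine the quasiclassical subgap current to all orders in the barrier conductance. The tunnel series converges below the Laplace limit for every diffusive layout. Flux, phase differences, voltage and temperature never reduce its radius below the value found in their absence. The rearranged series (1) removes the restriction to weak coupling, although its guaranteed convergence is slow for $\kappa\gg1$. We have not shown that the width of $\mathcal U$ is optimal away from the imaginary axis. The results require a finite resistance to the reservoir, and they do not include charging effects or voltages between the superconductors.
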